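\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\mathbb R}^n}
\def\rp{{\mathbb R}^{n+1}_+}
\def\zz{{\mathbb Z}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\fai{\varphi}
\def\ls{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Direct Proof of the Riesz Transform Characterizations
of Musielak-Orlicz-Hardy Spaces
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
Primary: 42B30; Secondary: 42B20, 42B25, 46E30.
\endgraf{\it Key words and phrases}. Riesz transform, Musielak-Orlicz-Hardy space,
grand maximal function, Rellich identity, good-$\lambda$ inequality.}}
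\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}. Let $\fai$ be a Musielak-Orlicz growth function with critical
lower type $i(\fai)$ and critical weight exponent $q(\fai)$. Cao, Chang, Yang and Yang
proved that the Hardy space $H_\fai(\rn)$ is characterized by the first order Riesz
transforms if $\frac{i(\fai)}{q(\fai)}>\frac{n-1}{n}$, and by those of order at most $k$
if $\frac{i(\fai)}{q(\fai)}>\frac{n-1}{n+k-1}$. This article gives a short proof of both
results, in the same ranges, which assumes nothing about $H_\fai(\rn)$ beyond its
definition. One inequality comes from a pointwise bound for the grand maximal function,
obtained from subharmonicity and Taylor's formula. The other comes from the divergence
theorem on a finite union of boxes. Atoms, molecules, square functions and weighted
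estimates for singular integrals are not needed.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

For $j\in\{1,\ldots,n\}$, the \emph{Riesz transform} $R_j$ is the operator on
$L^2(\rn)$ with Fourier multiplier $-i\xi_j/|\xi|$. Fefferman and Stein \cite{FS72},
building on the work of Stein and Weiss \cite{SW60}, showed that these operators
characterize $H^p(\rn)$ when $p>\frac{n-1}{n}$. Wheeden \cite{Wh76} treated the weighted
space $H^1_w(\rn)$ with $w\in A_1(\rn)$. Cao, Chang, Yang and Yang \cite{CCYY} then
extended both results to the Musielak-Orlicz-Hardy spaces of Ky \cite{Ky14}. Our aim is
to give a simpler proof of their theorem.

We begin with the definitions. Let $\fai:\rn\times[0,\infty)\to[0,\infty)$ be measurable
in the first variable. Suppose that each $\fai(x,\cdot)$ is nondecreasing, vanishes
exactly at $0$ and tends to $\infty$ at $\infty$. We write $A_s(\rn)$ for the Muckenhoupt
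classes and impose the usual growth conditions.

\medskip

\noindent{\bf Assumption ($\fai$).} There exist $s\in[1,\infty)$, $p\in(0,1]$ and $C>0$
such that
\begin{itemize}
\item[(i)] $\sup_{t>0}[\fai(\cdot,t)]_{A_s(\rn)}<\infty$;
\item[(ii)] for all $x$ and $t$, $\fai(x,\theta t)\le C\theta^p\fai(x,t)$ if
$0\le\theta\le1$ (\emph{lower type} $p$), and $\fai(x,\theta t)\le C\theta\fai(x,t)$ if
$\theta\ge1$ (\emph{upper type} $1$).
\end{itemize}

This assumption is in force throughout. Let $q(\fai)$ be the infimum of the admissible
$s$ and $i(\fai)$ the supremum of the admissible $p$. The space $L^\fai(\rn)$ consists of
the measurable functions $g$ with
$$
\rho(g):=\int_{\rn}\fai(x,|g(x)|)\,dx<\infty,
$$
and $\|g\|_{L^\fai}:=\inf\{\lambda>0:\rho(g/\lambda)\le1\}$. Put
$$
m:=\left\lfloor n\left[\frac{q(\fai)}{i(\fai)}-1\right]\right\rfloor
\qquad\text{and}\qquad L:=(m+2)(n+1),
$$
so that
\begin{equation}\label{index}
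\frac{n}{n+m+1}<\frac{i(\fai)}{q(\fai)}\le1.
\end{equation}
Let $\cs_m(\rn)$ be the set of Schwartz functions $\phi$ such that
$|\partial^\beta\phi(x)|\le(1+|x|)^{-L}$ for all $x\in\rn$ and $|\beta|\le m+1$.
With $\phi_t:=t^{-n}\phi(\cdot/t)$, the \emph{grand maximal function} of
$f\in\cs'(\rn)$ is
$$
f^*(x):=\sup_{\phi\in\cs_m(\rn)}\ \sup_{|y-x|<t}|f*\phi_t(y)|.
$$

\begin{definition}[\cite{Ky14,CCYY}]\label{d1}
The space $H_\fai(\rn)$ consists of all $f\in\cs'(\rn)$ for which
$\|f\|_{H_\fai}:=\|f^*\|_{L^\fai}$ is finite. The space $H_{\fai,\,\rm Riesz}(\rn)$ is the
completion of $\{f\in L^2(\rn):\|f\|_{H_{\fai,\,\rm Riesz}}<\infty\}$ with respect to
$$
\|f\|_{H_{\fai,\,\rm Riesz}}:=\|f\|_{L^\fai}+\sum_{j=1}^n\|R_jf\|_{L^\fai}.
$$
\end{definition}

The main result is the following.

\begin{theorem}[{\cite[Theorem 1.5]{CCYY}}]\label{thm1}
If $\fai$ satisfies Assumption $(\fai)$ and $\frac{i(\fai)}{q(\fai)}>\frac{n-1}{n}$, then
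the spaces $H_\fai(\rn)$ and $H_{\fai,\,\rm Riesz}(\rn)$ coincide and their quasi-norms
are equivalent.
\end{theorem}

The proof in \cite{CCYY} uses the non-tangential, radial and Poisson maximal function
characterizations of $H_\fai(\rn)$. It constructs two auxiliary Hardy spaces on the upper
half space and identifies suitable subspaces of them with $H_\fai(\rn)$. It also needs the
boundedness of $R_j$ on $H_\fai(\rn)$, which is derived from the theory of weighted Hardy
spaces by an interpolation theorem based on atoms. The later extension to ball
quasi-Banach function spaces by Wang, Yang and Yuan \cite{WYY} goes through the same
isomorphisms, and likewise relies on maximal function and atomic characterizations.

We replace all of this by the three inequalities
\begin{equation}\label{cycle}
\|f\|_{H_\fai}\ls\|f\|_{H_{\fai,\,\rm Riesz}}\ls\|N(Pf)\|_{L^\fai}\ls\|f\|_{H_\fai},
\qquad f\in L^2(\rn).
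\end{equation}
Here $Pf$ is the Poisson integral of $f$, $N$ is a dyadic non-tangential maximal operator,
and infinite values are allowed. The last inequality is elementary. For the first, the
Cauchy-Riemann equations move the $t$-derivatives of $Pf$ onto the test function, and
Taylor's formula then bounds $f^*$ itself pointwise. This uses exactly the $m+1$
derivatives which $\cs_m(\rn)$ controls. For the second, one application of the divergence
theorem gives a good-$\lambda$ inequality between $Pf$ and its conjugates. Finally,
\eqref{cycle} also yields the density of $H_\fai(\rn)\cap L^2(\rn)$ in $H_\fai(\rn)$, so
that the atomic decomposition is not needed at this point either.

The same estimates give the characterization of higher order.

\begin{theorem}[{\cite[Theorem 1.7]{CCYY}}]\label{thm2}
Let $k\ge2$ be an integer and let $\fai$ satisfy Assumption $(\fai)$ with
$\frac{i(\fai)}{q(\fai)}>\frac{n-1}{n+k-1}$. Then, for all $f\in L^2(\rn)$,
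\begin{equation}\label{higher}
\|f\|_{H_\fai}\sim\|f\|_{L^\fai}+\sum_{l=1}^k\ \sum_{j_1,\ldots,j_l=1}^n
\|R_{j_1}\cdots R_{j_l}f\|_{L^\fai}.
\end{equation}
In particular, $f\in H_\fai(\rn)$ if and only if the right-hand side is finite.
\end{theorem}

\begin{remark}\label{r1}
(i) Apart from elementary facts on harmonic functions and Poisson integrals, the proof of
\eqref{cycle} quotes only the textbook properties \eqref{weak} and \eqref{ainf} of
Muckenhoupt weights. The density argument quotes Calder\'on's theorem on non-tangential
limits. Theorem \ref{thm2} quotes the subharmonicity theorem for higher gradients, as
does its original proof.

(ii) Several classical ideas are involved. The harmonic majorization is that of
\cite{SW60}. The growth estimate \eqref{growth} is of Hardy-Littlewood type, and Taylor's
formula is a familiar tool for boundary values of holomorphic functions
(compare \cite[Section 3.1]{Ho}). The comparison of the maximal functions of conjugate
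harmonic functions goes back to Burkholder, Gundy and Silverstein \cite{BGS71}.
Koosis \cite{Ko78} proved it by applying Cauchy's theorem to the square of a holomorphic
function on a sawtooth region; see \cite{Ko79} for several variables.
Lemma \ref{local} below is a localized dyadic form of his idea, with the Rellich identity
in the role of Cauchy's theorem. The good-$\lambda$ method is due to Burkholder and Gundy
\cite{BG72}, and Gundy and Wheeden \cite{GW74} obtained weighted estimates of this kind
for the area integral. Ferguson \cite{Fe19}, working with variable Orlicz Hardy spaces,
observed that Cauchy's theorem gives a good-$\lambda$ inequality between conjugate
functions in the plane.

(iii) We do not revisit the further characterization by transforms of a single odd order,
which is deduced in \cite{CCYY} from an inequality of Uchiyama.
\end{remark}

The article is arranged as follows. Subsections \ref{s21}, \ref{s22} and \ref{s23}
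contain the estimates behind the third, first and second inequalities of \eqref{cycle},
respectively. Theorem \ref{thm1} is proved in Subsection \ref{s24} and Theorem \ref{thm2}
in Section \ref{s3}.

We close with some notation. We write $A\ls B$ if $A\le CB$ with $C$ depending only on
$n$, $\fai$ and fixed auxiliary choices, and $A\sim B$ if $A\ls B\ls A$. The uncentered
Hardy-Littlewood maximal operator is $\cm$, and $\cm_rg:=[\cm(|g|^r)]^{1/r}$. Vectors,
matrices and tensors carry the Euclidean norm of their entries. Dyadic cubes are
half-open, and $\ell(Q)$ is the side length of $Q$. We fix $\eta\in C_c^\infty(B(0,2))$
equal to $1$ on $B(0,1)$ and put $\eta^\sigma:=\eta(\cdot/\sigma)$. The Poisson kernel is
$P_t(x):=c_nt(t^2+|x|^2)^{-(n+1)/2}$, normalized to have integral $1$, and
$Pf(x,t):=f*P_t(x)$ on $\rp:=\rn\times(0,\infty)$.

\section{The characterization via first order Riesz transforms}\label{s2}

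The first three subsections make no use of the hypothesis
$\frac{i(\fai)}{q(\fai)}>\frac{n-1}{n}$. It enters only in the choice of an exponent in
Subsection \ref{s24}.

\subsection{Maximal functions on $L^\fai(\rn)$}\label{s21}

Passing to the equivalent function $\int_0^t\fai(x,\tau)\,\frac{d\tau}{\tau}$, we may
suppose that $\fai(x,\cdot)$ is continuous. Fatou's lemma and the dominated convergence
theorem then hold for $\|\cdot\|_{L^\fai}$, as one sees by applying them to
$\rho(\cdot/\lambda)$. By the lower type property, if
$\rho(g/\lambda)\ls\rho(h/\lambda)$ for all $\lambda>0$, then
$\|g\|_{L^\fai}\ls\|h\|_{L^\fai}$. The upper type property is needed only in the form
$\fai(x,2t)\le C_0\fai(x,t)$.

For $0\le a<i(\fai)$, we have
\begin{equation}\label{geom}
\sum_{\{l\in\zz:\ 2^l<t\}}(2^{-l}t)^a\fai(x,2^l)\sim\fai(x,t).
\end{equation}
Indeed, a lower type $p>a$ bounds the sum from above by a geometric series, and the term
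with the largest $l$ gives the bound from below. Write $w_l:=\fai(\cdot,2^l)$ and
$w(E):=\int_Ew\,dx$. The case $a=0$ of \eqref{geom} gives
\begin{equation}\label{layer}
\rho(g)\sim\sum_{l\in\zz}w_l(\{|g|>2^l\}).
\end{equation}

Recall from \cite[Chapter IV]{GR85} that, if $1<s<\infty$ and $w\in A_s(\rn)$, then
\begin{equation}\label{weak}
w(\{\cm g>\lambda\})\le C\lambda^{-s}\int_{\rn}|g|^sw\,dx,\qquad\lambda>0,
\end{equation}
and, for every measurable subset $E$ of a cube $Q$,
\begin{equation}\label{ainf}
\frac1C\left(\frac{|E|}{|Q|}\right)^s\le\frac{w(E)}{w(Q)}
\le C\left(\frac{|E|}{|Q|}\right)^\delta.
\end{equation}
The positive constants $C$ and $\delta$ depend only on $n$, $s$ and an upper bound for
$[w]_{A_s(\rn)}$. For $s>q(\fai)$, they can thus be chosen the same for all $w_l$.

The next lemma is known (see \cite[Corollary 2.8]{LHY12}), and we include its proof.

\begin{lemma}\label{max}
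If $0<r<\frac{i(\fai)}{q(\fai)}$, then $\|\cm_rg\|_{L^\fai}\ls\|g\|_{L^\fai}$ for all
measurable $g$.
\end{lemma}

\begin{proof}
Choose $s>q(\fai)$ with $rs<i(\fai)$. Wherever $2^{-1/r}\cm_rg>2^l$, we have
$\cm(|g|^r\chi_{\{|g|>2^l\}})>2^{lr}$. Hence \eqref{layer}, \eqref{weak} and \eqref{geom}
give
\[
\rho(2^{-1/r}\cm_rg)\ls\sum_{l\in\zz}\int_{\{|g|>2^l\}}(2^{-l}|g|)^{rs}w_l\,dx
\ls\rho(g).\qedhere
\]
\end{proof}

For a ball $B=B(z,t)$ and $\psi\in\cs(\rn)$, let
$$
\|\psi\|_B:=\max_{|\beta|\le m+1}\ \sup_{y\in\rn}\
t^{n+|\beta|}\left(1+\frac{|y-z|}{t}\right)^L|\partial^\beta\psi(y)|.
$$
By definition, $f^*(x)$ is the supremum of $|\langle f,\psi\rangle|$ over all $\psi$ such
that $\|\psi\|_B\le1$ for some ball $B\ni x$. In particular,
\begin{equation}\label{test}
|\langle f,\psi\rangle|\le\|\psi\|_B\inf_Bf^*.
\end{equation}
For a dyadic cube $Q$ and a continuous scalar or vector function $F$ on $\rp$, put
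$$
W_Q:=\overline Q\times[\ell(Q)/2,\,\ell(Q)]\qquad\text{and}\qquad
NF(x):=\sup_{Q\ni x}\ \max_{W_Q}|F|.
$$
The boxes $W_Q$ with $Q\ni x$ cover the vertical half-line above $x$ and lie in the cone
$\Gamma(x):=\{(y,t)\in\rp:|y-x|\le2\sqrt n\,t\}$.

\begin{lemma}\label{poisson}
If $f$ belongs to $L^2(\rn)$ or is a compactly supported distribution, then
$N(Pf)(x)\le\sup_{\Gamma(x)}|Pf|\ls f^*(x)$ for all $x\in\rn$.
\end{lemma}

\begin{proof}
Let $(y,t)\in\Gamma(x)$. We use the standard splitting $P_t=\sum_{j\ge0}\psi_j$, where
$\psi_0:=\eta^tP_t$ and $\psi_j:=(\eta^{2^jt}-\eta^{2^{j-1}t})P_t$ for $j\ge1$. Since
$|\partial^\beta P_t(z)|\ls t(t+|z|)^{-n-1-|\beta|}$, we have
$\|\psi_j(y-\cdot)\|_{B(x,2^jt)}\ls2^{-j}$. Now apply \eqref{test} and sum over $j$.
\end{proof}

\subsection{A pointwise estimate for the grand maximal function}\label{s22}

In this subsection and the next, $f\in L^2(\rn)$ is real-valued, and
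$$
u:=Pf,\qquad v:=(P(R_1f),\ldots,P(R_nf)).
$$
Taking Fourier transforms in $x$ gives the Cauchy-Riemann equations
\begin{equation}\label{CR}
\partial_tv=\nabla_xu,\qquad\partial_tu=-\mathop{\rm div}\nolimits_xv,\qquad
\partial_{x_i}v_j=\partial_{x_j}v_i.
\end{equation}

\begin{lemma}[\cite{SW60}]\label{sub}
If $\frac{n-1}{n}<r\le1$, then $|(u,v)|^r$ is subharmonic on $\rp$.
\end{lemma}

\begin{proof}
By \eqref{CR}, the Jacobian matrix $A$ of $F:=(u,v)$ with respect to $(t,x)$ is symmetric
and has trace zero. Each eigenvalue $\mu$ is minus the sum of the other $n$, so
$\mu^2\le n(|A|^2-\mu^2)$. Thus $|AF|^2\le\frac{n}{n+1}|A|^2|F|^2$ and, where $F\ne0$,
$$
\Delta|F|^r=r|F|^{r-4}\left[|A|^2|F|^2-(2-r)|AF|^2\right]\ge0.
$$
At the zeros of $F$, the sub-mean value inequality is trivial.
\end{proof}

We state the main estimate in a form which also serves in Section \ref{s3}.

\begin{proposition}\label{point}
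Let $\frac{n}{n+m+1}<r\le1$. Let $\vec f$ be a finite vector of functions in $L^2(\rn)$
whose entries include $f,R_1f,\ldots,R_nf$, and suppose that $|P\vec f|^r$ is subharmonic.
Then, for all $\phi\in\cs_m(\rn)$ and $(y,t)\in\rp$,
\begin{equation}\label{key}
|f*\phi_t(y)|^r\ls(|\vec f|^r*P_t)(y).
\end{equation}
Consequently, $f^*\ls\cm_r(|\vec f|)$ everywhere on $\rn$.
\end{proposition}

\begin{proof}
Put $F:=P\vec f$ and $U:=P(|\vec f|^r)$. For $\epsilon>0$, the function
$F(\cdot,\epsilon)$ is continuous and vanishes at infinity. Hence
$|F(x,t+\epsilon)|^r$ and $P(|F(\cdot,\epsilon)|^r)(x,t)$ are continuous on the closed half
space, vanish at infinity and agree at $t=0$. By the maximum principle, the former is at
most the latter. As $\epsilon\to0$, we have $|F(\cdot,\epsilon)|^r\to|\vec f|^r$ in
$L^{2/r}(\rn)$. Therefore $|F|^r\le U$.

By translation, dilation and homogeneity, it suffices to prove $|f*\phi(0)|\ls1$ when
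$U(0,1)=1$. Let $0<t\le1$. The inequality $1+|z|\le(1+|x|)(t+|x-z|)/t$ gives
$P_t(x-z)P_1(x)\ls t^{-n}P_1(z)$. Also, $P_{1+t}\le2P_1$. It follows that
$$
U(x,t)P_1(x)\ls t^{-n}\qquad\text{and}\qquad
\int_{\rn}U(x,t)P_1(x)\,dx=U(0,1+t)\le2.
$$
Since $1/r<m+2$, we have $(1+|x|)^{-L}\ls P_1(x)^{1/r}$, and so
\begin{equation}\label{growth}
\int_{\rn}\frac{|F(x,t)|}{(1+|x|)^L}\,dx\ls\int_{\rn}[U(x,t)P_1(x)]^{1/r}\,dx
\ls t^{-n(1/r-1)}.
\end{equation}

Consider $g(t):=\int_{\rn}u(x,t)\phi(-x)\,dx$, which tends to $f*\phi(0)$ as $t\to0$.
By \eqref{CR}, $\partial_t^ju$ is a fixed linear combination of $x$-derivatives of order
$j$ of $u,v_1,\ldots,v_n$, and these functions are entries of $F$. Integration by parts
and \eqref{growth} thus give
$$
|g^{(j)}(t)|\ls t^{-n(1/r-1)},\qquad 0\le j\le m+1,\quad 0<t\le1.
$$
Since $n(1/r-1)<m+1$, Taylor's formula at $t=1$ yields
$$
|f*\phi(0)|\le\sum_{j=0}^m|g^{(j)}(1)|+\int_0^1t^m|g^{(m+1)}(t)|\,dt\ls1.
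$$
This proves \eqref{key}. The last assertion follows because $h*P_t(y)\ls\cm h(x)$ whenever
$h\ge0$ and $|y-x|<t$.
\end{proof}

\subsection{Maximal functions of conjugate harmonic functions}\label{s23}

The goal of this subsection is the following estimate.

\begin{proposition}\label{conj}
For every real-valued $f\in L^2(\rn)$, $\|Nv\|_{L^\fai}\ls\|Nu\|_{L^\fai}$.
\end{proposition}

Its proof rests on an unweighted local lemma. Put $G:=N(|u|+t|\nabla v|)$, where $\nabla$
is the gradient in all $n+1$ variables.

\begin{lemma}\label{local}
Let $\lambda>0$ and $0<\gamma\le\frac{1}{4\sqrt{n+1}}$. Let $Q$ be a dyadic cube such that
$|v|\le\lambda$ on $W_K$ for every dyadic cube $K\supsetneq Q$. Then the set
$$
E:=\{x\in Q:\ Nv(x)>2\lambda,\ G(x)\le\gamma\lambda\}
$$
satisfies $|E|\le C\gamma|Q|$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We may suppose that $\lambda=1$ and $E\ne\emptyset$. If a dyadic cube $K$ meets $E$, the
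bound on $G$ gives
\begin{equation}\label{osc}
|u(X)|\le\gamma\quad\text{and}\quad|v(X)-v(Y)|\le2\sqrt{n+1}\,\gamma\le\tfrac12
\qquad\text{for }X,Y\in W_K.
\end{equation}
Let $c$ be the value of $v$ at the center of the top face of $W_Q$. This point lies in the
box of the parent of $Q$, so $|c|\le1$, and hence $|v|\le\frac32$ on $W_Q$. Consider the
maximal dyadic cubes $S$ which meet $E$ and satisfy $\max_{W_S}|v|>2$. They are disjoint
proper subcubes of $Q$ and cover $E$. By \eqref{osc},
\begin{equation}\label{big}
|v-c|\ge\tfrac12\quad\text{on }W_S.
\end{equation}
It suffices to bound the total measure of finitely many of them, say $S_1,\ldots,S_J$.

Let $\mathcal T$ be the finite family of dyadic cubes $K\subset Q$ which strictly contain
some $S_j$, and let $D:=\bigcup_{K\in\mathcal T}W_K$. Each $K\in\mathcal T$ meets $E$, and
$|v|\le2$ on $W_K$ by the maximality of the $S_j$. Thus
\begin{equation}\label{onD}
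|u|\le\gamma\quad\text{and}\quad|v-c|\le3\qquad\text{on }D.
\end{equation}
The children of cubes of $\mathcal T$ which are not themselves in $\mathcal T$ form a
finite partition $\mathcal L$ of $Q$, and every $S_j$ belongs to $\mathcal L$. Above the
interior of a cube $K\in\mathcal L$, the set $D$ is given by $\ell(K)\le t\le\ell(Q)$.
So the boundary of $D$ consists of
\begin{itemize}
\item the \emph{top} $\overline Q\times\{\ell(Q)\}$, of area $|Q|$;
\item the \emph{floors} $\overline K\times\{\ell(K)\}$, $K\in\mathcal L$, of total area
$|Q|$;
\item vertical \emph{walls}, contained in the sets $\partial K\times[0,\ell(K)]$ with
$K\in\mathcal L\cup\{Q\}$, and hence of total area at most $4n|Q|$.
\end{itemize}

The first two equations of \eqref{CR} give the Rellich identity
$$
\partial_t\left(|v-c|^2-u^2\right)=\mathop{\rm div}\nolimits_x\big(2u(v-c)\big).
$$
We integrate it over $D$. By the divergence theorem, \eqref{osc} with $K=Q$, and
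\eqref{onD},
\begin{align*}
\int_{\rm floors}|v-c|^2
&\le\int_{\rm floors}u^2+\int_{\rm top}|v-c|^2+\int_{\rm walls}2|u||v-c|\\
&\le\left[\gamma^2+4(n+1)\gamma^2+24n\gamma\right]|Q|.
\end{align*}
The floor above $S_j$ is the top face of $W_{S_j}$. By \eqref{big}, the left-hand side is
therefore at least $\frac14\sum_j|S_j|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
We first show that $\|G\|_{L^\fai}\ls\|Nu\|_{L^\fai}$. Fix $r$ as in Lemma \ref{max}, and
let $(y,t)\in\Gamma(x)$ and $\tau\ge t$. Each point of the ball with center $(y,\tau)$ and
radius $\tau/2$ lies in a box $W_K$ with $\ell(K)\sim\tau$ and $K\subset B(x,C\tau)$. At
such a point, $|u|\le\inf_KNu\ls\cm_r(Nu)(x)$. The interior estimates for harmonic
functions then give $|\nabla^2u(y,\tau)|\ls\tau^{-2}\cm_r(Nu)(x)$. Now
$\partial_t\nabla v=\nabla\nabla_xu$, and $\nabla v(y,\tau)\to0$ as $\tau\to\infty$ because
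$R_jf\in L^2(\rn)$. Hence
$$
t|\nabla v(y,t)|\le t\int_t^\infty|\nabla^2u(y,\tau)|\,d\tau\ls\cm_r(Nu)(x).
$$
Thus $G\ls\cm_r(Nu)$, and Lemma \ref{max} applies.

It remains to prove $\rho(Nv)\ls\rho(G)$. Fix $s>q(\fai)$ and
$0<\epsilon<\min\{4^{-s},C_0^{-1}\}$. Let $w$ be any of the weights $w_l$ and let $Q_0$ be
a cube centered at the origin. Denote by $\Omega_\lambda$ the union of the dyadic cubes $Q$
which meet $Q_0$ and satisfy $\max_{W_Q}|v|>\lambda$. Since
$|v(y,t)|\ls t^{-n/2}\|f\|_{L^2}$, these cubes have side length at most
$C(\|f\|_{L^2}/\lambda)^{2/n}$. The first inequality of \eqref{ainf} therefore shows that,
for fixed $f$, $w$ and $Q_0$,
\begin{equation}\label{apriori}
w(\Omega_\lambda)=O(\lambda^{-2s})\qquad\text{as }\lambda\to0.
\end{equation}

The maximal cubes of this family partition $\Omega_\lambda$, and Lemma \ref{local} applies
to each of them. Moreover, $\Omega_{2\lambda}\subset\Omega_\lambda\cap\{Nv>2\lambda\}$. By
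the second inequality of \eqref{ainf}, there is thus a $\gamma>0$, independent of $f$,
$l$, $Q_0$ and $\lambda$, such that
$$
w(\Omega_{2\lambda})\le\epsilon\,w(\Omega_\lambda)+w(\{G>\gamma\lambda\}).
$$
We iterate this inequality. The remainder $\epsilon^jw(\Omega_{2^{-j}\lambda})$ tends to
$0$ by \eqref{apriori}. Letting then $Q_0$ increase to $\rn$, we obtain
$$
w(\{Nv>\lambda\})\le\sum_{j=1}^\infty\epsilon^{j-1}w(\{2^jG/\gamma>\lambda\}).
$$
Take $w=w_l$ and $\lambda=2^l$, and sum over $l\in\zz$. By \eqref{layer},
\[
\rho(Nv)\ls\sum_{j=1}^\infty\epsilon^{j-1}\rho(2^jG/\gamma)
\le\sum_{j=1}^\infty\epsilon^{j-1}C_0^j\,\rho(G/\gamma)\ls\rho(G).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s24}

The equivalence of the quasi-norms is now immediate.

\begin{proof}[Proof of \eqref{cycle}]
Each quantity in \eqref{cycle} is comparable to the sum of its values at the real and
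imaginary parts of $f$, so we may take $f$ real-valued. By \eqref{index} and the hypothesis
of Theorem \ref{thm1}, there is an $r$ with
$$
\max\left\{\frac{n-1}{n},\,\frac{n}{n+m+1}\right\}<r<\frac{i(\fai)}{q(\fai)}.
$$
The first inequality follows from Lemma \ref{sub}, Proposition \ref{point} with
$\vec f=(f,R_1f,\ldots,R_nf)$, and Lemma \ref{max}. The Poisson integral of an $L^2$
function converges to it almost everywhere, so $|f|\le Nu$ and $|R_jf|\le Nv$ almost
everywhere. The second inequality thus follows from Proposition \ref{conj}, and the third
from Lemma \ref{poisson}.
\end{proof}

To identify the completion, we must know that $H_\fai(\rn)$ is complete and that
$H_\fai(\rn)\cap L^2(\rn)$ is dense in it. In \cite{CCYY}, the density is taken from the
atomic decomposition of \cite{Ky14}. The rest of this subsection serves only to prove
these two known facts directly.

\begin{lemma}\label{cut}
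The space $H_\fai(\rn)$ embeds continuously into $\cs'(\rn)$ and is complete. Its compactly
supported elements are dense in it.
\end{lemma}

\begin{proof}
For a fixed ball $B$, \eqref{test} gives
$|\langle f,\psi\rangle|\le\|\psi\|_B\|\chi_B\|_{L^\fai}^{-1}\|f\|_{H_\fai}$, which is the
embedding. So a Cauchy sequence $\{f_j\}$ has a limit $f$ in $\cs'(\rn)$, and
$(f-f_j)^*\le\liminf_{i\to\infty}(f_i-f_j)^*$. By Fatou's lemma, $f_j\to f$ in
$H_\fai(\rn)$.

Choose $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta=1$ and $\int y^\beta\zeta(y)\,dy=0$
for $1\le|\beta|\le m$. Given $f\in H_\fai(\rn)$ and $\sigma>0$, define a compactly
supported distribution $f^\sigma$ by
$$
\langle f^\sigma,\psi\rangle:=\langle f,\eta^\sigma(\psi-\zeta_\sigma*\psi)\rangle.
$$
Put $g_\sigma:=f^*\chi_{\{|x|\ge\sigma/2\}}$, $\mu:=\inf_{B(0,\sigma)}f^*$ and
$\omega(x):=(1+|x|/\sigma)^{-n-m-1}$. We claim that
\begin{equation}\label{tail}
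(f-f^\sigma)^*\ls g_\sigma+\mu\,\omega.
\end{equation}
Granting this, take $\frac{n}{n+m+1}<r<\frac{i(\fai)}{q(\fai)}$. Since $g_\sigma\ge\mu$ on
$\{\sigma/2\le|x|<\sigma\}$, we have $\mu\,\omega\ls\cm_rg_\sigma$. Lemma \ref{max} then
gives $\|f-f^\sigma\|_{H_\fai}\ls\|g_\sigma\|_{L^\fai}\to0$ as $\sigma\to\infty$.

To prove \eqref{tail} at a point $x$, it suffices to test against functions $\psi$ with
$\|\psi\|_{B(x,t)}\le1$, because $\|\psi\|_{B(x,t)}\le2^L\|\psi\|_{B(z,t)}$ when $|x-z|<t$.
Write $\langle f-f^\sigma,\psi\rangle=\langle f,\psi_1\rangle+
\langle f,\eta^\sigma\psi_2\rangle$, where
$$
(\psi_1,\psi_2):=
\begin{cases}
\big((1-\eta^\sigma)\psi,\ \zeta_\sigma*\psi\big)&\text{if }t\le\sigma,\\
\big(\psi,\ \zeta_\sigma*\psi-\psi\big)&\text{if }t>\sigma.
\end{cases}
$$

In both cases $\|\psi_1\|_{B(x,t)}\ls1$, so $|\langle f,\psi_1\rangle|\ls g_\sigma(x)$ if
$|x|\ge\sigma/2$. If $|x|<\sigma/2$, then $B':=B(x,2\max\{t,\sigma\})$ contains
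$B(0,\sigma)$ and $\|\psi_1\|_{B'}\ls1$. This is clear for $t>\sigma$. For $t\le\sigma$, it
holds because, on the support of $\psi_1$, we have $|y-x|\ge\sigma/2$ and
$$
|\partial^\beta\psi_1(y)|\ls t^{L-n-|\beta|}|y-x|^{-L}\le\sigma^{L-n-|\beta|}|y-x|^{-L}.
$$
Thus $|\langle f,\psi_1\rangle|\ls\mu\sim\mu\,\omega(x)$ when $|x|<\sigma/2$.

For the second term, by \eqref{test} with $B=B(0,\sigma)$, it is enough to check that
\begin{equation}\label{psi2}
|\partial^\beta\psi_2|\ls\sigma^{-n-|\beta|}\omega(x)\quad\text{on }B(0,2\sigma),
\qquad|\beta|\le m+1.
\end{equation}
If $t\le\sigma$, the left-hand side is at most
$C\sigma^{-n-|\beta|}\int_{B(0,3\sigma)}|\psi|$. This integral is always $\ls1$, and it is
$\ls\sigma^nt^{L-n}|x|^{-L}\le(\sigma/|x|)^L$ when $|x|>6\sigma$. Hence it is
$\ls\omega(x)$. If $t>\sigma$, then Taylor's formula and the moment conditions on $\zeta$
give
$$
|\partial^\beta\psi_2|\ls\sigma^{m+1-|\beta|}\sup_{B(0,3\sigma)}|\nabla^{m+1}\psi|
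\ls\sigma^{m+1-|\beta|}(\sigma+|x|)^{-n-m-1}.
$$
So \eqref{psi2} holds in both cases, and \eqref{tail} follows.
\end{proof}

We also use Calder\'on's theorem \cite{Ca50} (see \cite[Chapter VII, Theorem 3]{St70}) in
the following form: \emph{if a harmonic function on $\rp$ is bounded on $\Gamma(x)$ for
almost every $x$, with a bound depending on $x$, then, for almost every $x$, it has a finite
limit at $(x,0)$ within $\Gamma(x)$.}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{cycle}, the space completed in Definition \ref{d1} is $H_\fai(\rn)\cap L^2(\rn)$,
with a quasi-norm equivalent to $\|\cdot\|_{H_\fai}$. In view of Lemma \ref{cut}, it remains
to approximate a compactly supported $f\in H_\fai(\rn)$ by elements of this space.

Let $u:=Pf$ and $f_\epsilon:=u(\cdot,\epsilon)$. The Fourier transform of $f$ is a
continuous function of polynomial growth. Hence $f_\epsilon\in L^2(\rn)$,
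$Pf_\epsilon(y,t)=u(y,t+\epsilon)$, $f_\epsilon\to f$ in $\cs'(\rn)$ as $\epsilon\to0$, and
$u(\cdot,t)\to0$ uniformly as $t\to\infty$. Since $\Gamma(x)$ is stable under upward
translations, Lemma \ref{poisson} gives $N(Pf_\epsilon)\ls f^*$ uniformly in $\epsilon$.
So $f_\epsilon\in H_\fai(\rn)$ by \eqref{cycle}.

By Lemma \ref{poisson} and Calder\'on's theorem, for almost every $x$ the restriction of
$u$ to $\Gamma(x)$ has a finite limit at the vertex. As it also vanishes at infinity, it is
uniformly continuous. Therefore $N(Pf_\epsilon-Pf_{\epsilon'})\to0$ almost everywhere as
$\epsilon,\epsilon'\to0$. By \eqref{cycle} and dominated convergence,
$$
\|f_\epsilon-f_{\epsilon'}\|_{H_\fai}\ls\|N(Pf_\epsilon-Pf_{\epsilon'})\|_{L^\fai}\to0.
$$
Thus $f_\epsilon$ converges in $H_\fai(\rn)$, necessarily to $f$, and Theorem \ref{thm1} is
proved.
\end{proof}

\section{The characterization via higher order Riesz transforms}\label{s3}

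Only Lemma \ref{sub} has to be replaced. Write $\partial_0:=\partial_t$ and
$\partial_j:=\partial_{x_j}$ for $1\le j\le n$. A symmetric tensor is \emph{trace-free} if
its contraction over a pair of indices vanishes.

\begin{proposition}[\cite{CZ64,SW68}]\label{subk}
Let $k\ge2$ and let $F=(F_{j_1\ldots j_k})_{j_1,\ldots,j_k=0}^n$ be a smooth real tensor
field on $\rp$. Suppose that $F$ and $\nabla F=(\partial_{j_{k+1}}F_{j_1\ldots j_k})$ are
symmetric and trace-free. Then $|F|^r$ is subharmonic for every $r>\frac{n-1}{n+k-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again we may take $f$ real-valued. Let $R_0$ be the identity and put
$$
\vec f:=(R_{j_1}\cdots R_{j_k}f)_{j_1,\ldots,j_k=0}^n,\qquad F:=P\vec f.
$$
The right-hand side of \eqref{higher} is comparable to $\|\,|\vec f|\,\|_{L^\fai}$.
By \eqref{CR},
$$
\partial_{j_{k+1}}F_{j_1\ldots j_k}=\partial_tP(R_{j_1}\cdots R_{j_{k+1}}f).
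$$
The operators $R_j$ commute and $\sum_{j=0}^nR_j^2=0$, so Proposition \ref{subk} applies to
$F$. Choose
$$
\max\left\{\frac{n-1}{n+k-1},\,\frac{n}{n+m+1}\right\}<r<\frac{i(\fai)}{q(\fai)}.
$$
Proposition \ref{point} and Lemma \ref{max} give
$\|f\|_{H_\fai}\ls\|\,|\vec f|\,\|_{L^\fai}$. Conversely, at most $k$ applications of
Proposition \ref{conj}, followed by Lemma \ref{poisson}, give
$$
\|R_{j_1}\cdots R_{j_k}f\|_{L^\fai}\le\|N(P(R_{j_1}\cdots R_{j_k}f))\|_{L^\fai}
\ls\|N(Pf)\|_{L^\fai}\ls\|f\|_{H_\fai}.
$$
Summing over $j_1,\ldots,j_k$ proves \eqref{higher}.
\end{proof}

\begin{remark}
Taking $k$ large in this proof shows that $\|f\|_{H_\fai}\sim\|N(Pf)\|_{L^\fai}$ on
$L^2(\rn)$ for every $\fai$ satisfying Assumption $(\fai)$. The density argument of
Subsection \ref{s24} therefore works for every such $\fai$. By Proposition \ref{conj}, each
$R_j$ then extends to a bounded operator on $H_\fai(\rn)$. This fact, which is an ingredient
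of the proof in \cite{CCYY}, is here a consequence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG72} D. L. Burkholder and R. F. Gundy, Distribution function inequalities for the
area integral, Studia Math. 44 (1972), 527--544.

\bibitem{BGS71} D. L. Burkholder, R. F. Gundy and M. L. Silverstein, A maximal function
characterization of the class $H^p$, Trans. Amer. Math. Soc. 157 (1971), 137--153.

\bibitem{Ca50} A. P. Calder\'on, On the behaviour of harmonic functions at the boundary,
Trans. Amer. Math. Soc. 68 (1950), 47--54.

\bibitem{CZ64} A. P. Calder\'on and A. Zygmund, On higher gradients of harmonic functions,
Studia Math. 24 (1964), 211--226.

\bibitem{CCYY} J. Cao, D.-C. Chang, D. Yang and S. Yang, Riesz transform characterizations
of Musielak-Orlicz-Hardy spaces, Trans. Amer. Math. Soc. 368 (2016), 6979--7018;
arXiv:1401.7373.

\bibitem{FS72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math.
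129 (1972), 137--193.

\bibitem{Fe19} T. Ferguson, Good lambda inequalities and variable Orlicz Hardy spaces,
arXiv:1909.09679.

\bibitem{GR85} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, Weighted Norm Inequalities and
Related Topics, North-Holland, Amsterdam, 1985.

\bibitem{GW74} R. F. Gundy and R. L. Wheeden, Weighted integral inequalities for the
nontangential maximal function, Lusin area integral, and Walsh-Paley series, Studia Math.
49 (1974), 107--124.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I,
Springer-Verlag, Berlin, 1983.

\bibitem{Ko78} P. Koosis, Sommabilit\'e de la fonction maximale et appartenance \`a $H_1$,
C. R. Acad. Sci. Paris S\'er. A-B 286 (1978).

\bibitem{Ko79} P. Koosis, Sommabilit\'e de la fonction maximale et appartenance \`a $H_1$.
Cas de plusieurs variables, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979).

\bibitem{Ky14} L. D. Ky, New Hardy spaces of Musielak-Orlicz type and boundedness of
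sublinear operators, Integral Equations Operator Theory 78 (2014), 115--150.

\bibitem{LHY12} Y. Liang, J. Huang and D. Yang, New real-variable characterizations of
Musielak-Orlicz Hardy spaces, J. Math. Anal. Appl. 395 (2012), 413--428.

\bibitem{St70} E. M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton University Press, Princeton, 1970.

\bibitem{SW60} E. M. Stein and G. Weiss, On the theory of harmonic functions of several
variables. I. The theory of $H^p$-spaces, Acta Math. 103 (1960), 25--62.

\bibitem{SW68} E. M. Stein and G. Weiss, Generalization of the Cauchy-Riemann equations and
representations of the rotation group, Amer. J. Math. 90 (1968), 163--196.

\bibitem{WYY} F. Wang, D. Yang and W. Yuan, Riesz transform characterization of Hardy spaces
associated with ball quasi-Banach function spaces, arXiv:2208.10309.

\bibitem{Wh76} R. L. Wheeden, A boundary value characterization of weighted $H^1$,
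Enseignement Math. (2) 22 (1976), 121--134.

\end{thebibliography}

\end{document}
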